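\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\etal}{\emph{et al.}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\MakeUppercase{Compatible Triangulations of\\ Any Number of Planar Drawings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blending several drawings of a planar graph calls for one mesh that fits them all. Given $k\ge2$ isomorphic planar straight-line drawings of a labelled graph with $n$ vertices and $r$ components, a \emph{compatible triangulation} is a triangulation that contains the graph and has $k$ isomorphic straight-line drawings extending the given ones. For two drawings, the worst-case size has been known to be $\Theta(n^2)$ since the 1990s. We determine it for every number of drawings: it is $\Theta(n^2r^{1-2/k})$, with absolute constants, for all $k\ge2$ and all $r\in\{1,\ldots,n\}$. In particular, the answer for $k$ labelled sets of $n$ points is $\Theta(n^{3-2/k})$, so a third point set already raises the cost from $n^2$ to $n^{7/3}$. We also show that a single triangulation with $O(n^2r)$ vertices fits \emph{every} drawing isomorphic to a given one, and that this bound is tight.
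\end{abstract}

\section{Introduction}

Suppose that one labelled planar graph has been drawn in several ways, each time with straight edges and without crossings. We would like to add vertices and edges until every face is a triangle, and we would like the same additions to work in all the drawings. The new vertices, called \emph{Steiner points}, may sit at different places in different drawings. How many of them are needed?

The question comes from cartography and animation. A common triangulation gives a piecewise-linear homeomorphism between any two of the drawings, so it transports textures and map features along with the graph \cite{saalfeld}. It is also the input to the morphing method of Floater and Gotsman \cite{floater-gotsman}, which writes each interior vertex as a weighted average of its neighbours and then interpolates the weights. That method can blend any number of key frames, provided they share a triangulation. Key frames are usually disconnected, since they consist of separate strokes and landmark points.

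Aloupis, Barba, Carmi, Dujmovi\'c, Frati and Morin \cite{aloupis} analysed the first step towards such a triangulation. They showed that making an $n$-vertex graph with $r$ components \emph{connected} in $k$ drawings at once costs $\Theta(nr^{1-1/k})$ vertices in the worst case (their lower bound is for $2\le r\le n/4$). This paper determines the cost of the whole task.

\subsection{Formal Problem Statement and Main Result}

A \emph{drawing} is always a planar straight-line drawing of a labelled graph. Two drawings are \emph{isomorphic} if an orientation-preserving homeomorphism of the plane carries one to the other and respects the labels. A \emph{triangulation} is a maximal simple planar graph, so all faces of its drawings, including the outer face, are triangles.

Let $G_1,\ldots,G_k$ be isomorphic drawings of a graph $\G$. A \emph{compatible triangulation} of these drawings is a triangulation $\T\supseteq\G$ that has isomorphic drawings $T_1,\ldots,T_k$ with $T_i\supseteq G_i$ for each $i$. The edges of $\G$ are not subdivided. The \emph{size} of $\T$ is its number of vertices. The definition makes sense for infinite families of drawings too. We call $\T$ \emph{universal} for a drawing $G$ if it is a compatible triangulation of all drawings isomorphic to $G$.

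\medskip
\noindent\textbf{Main Result:} {\itshape Let $1\le r\le n$ and $k\ge2$. Any $k$ isomorphic drawings of a graph with $n$ vertices and $r$ components have a compatible triangulation of size $O(n^2r^{1-2/k})$, and any drawing of such a graph has a universal triangulation of size $O(n^2r)$.

Both bounds are tight for every choice of $n$, $r$ and $k$. The constants in the upper and lower bounds are independent of all three parameters.}
\medskip

Thus the number of components has no effect on the worst case for two drawings, but it does for three or more. For labelled point sets ($r=n$), the bounds for $k=2,3,4$ are $\Theta(n^2)$, $\Theta(n^{7/3})$ and $\Theta(n^{5/2})$. They reach $\Theta(n^3)$ at $k\approx\log n$, and further drawings cost nothing more.

\subsection{Related Work}

Saalfeld \cite{saalfeld} introduced the problem for two labelled point sets. Souvaine and Wenger \cite{souvaine-wenger} solved that case with $O(n^2)$ Steiner points, and Pach, Shahrokhi and Szegedy \cite{pss} proved a matching lower bound using crossing numbers. Aronov, Seidel and Souvaine \cite{aronov} proved the bound $\Theta(n^2)$ for two simple polygons, and Babikov, Souvaine and Wenger \cite{babikov} extended the upper bound to two polygons with holes. One of the constructions of Aronov \etal, the \emph{spiderweb}, fits all simple $n$-gons at once. The cases $k=2$ and $r=1$ of the Main Result are therefore essentially contained in these papers.

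We know of no earlier tight bound for $k\ge3$ and unbounded $r$. Applying the spiderweb to the connected augmentation of Aloupis \etal\ \cite{aloupis} gives size $O(n^2r^{2-2/k})$, and the lower bound inherited from two drawings is $\Omega(n^2)$. For three point sets these bounds are $O(n^{10/3})$ and $\Omega(n^2)$. We improve the upper bound by a factor of $r$ and the lower bound by a factor of $r^{1-2/k}$.

More recent work concerns computation on two inputs. Lubiw and Mondal \cite{lubiw-mondal} proved that minimizing the number of Steiner points is NP-hard for polygons with holes, and Afshani \etal\ \cite{afshani} gave faster tests for whether two simple polygons need any. There is also an unlabelled problem, in which the correspondence between the points may be chosen freely \cite{aichholzer,danciger}. Aichholzer \etal\ \cite{aichholzer} conjectured that two sets in general position, of equal size and equal hull size, then need no Steiner points. Our results concern the labelled problem and leave that conjecture open.

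\subsection{Outline}

For the upper bound, we cut each drawing into convex pieces, without regard to the other drawings. It then suffices to find one plane graph that contains a topological copy of each of these subdivisions, because Tutte's theorem draws whatever lies inside a convex piece. In a face without holes, a grid does this job.

For faces with holes we borrow the central idea of Aloupis \etal: a tour around a spanning tree gives each hole a position in each drawing, and so turns it into a point of $\R^k$. They use a short path through these points. We use a hierarchy of clusters, and surround each cluster by a rectangle. If a cluster has diameter $w$, every subdivision crosses its rectangle $O(w)$ times, so a grid with $O(w^2)$ vertices can fill the space between this rectangle and those of its children. The squared diameters sum to $O(n^2r^{1-2/k})$.

There are two lower bound constructions. For $r\le n/2$ we place isolated vertices in a zigzag corridor, and show that each is surrounded by many long disjoint cycles. Point sets have no walls that restrict the edges, so they need a different argument. We show that a small compatible triangulation of point sets in convex position yields a large matching that crosses each of the $k$ convex hulls few times. A counting argument shows that random labellings have no such matching.

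Section~\ref{sec:connected} develops the basic tools and applies them to connected graphs. Section~\ref{sec:general} proves the general upper bound, and Section~\ref{sec:lower} proves the lower bounds. All curves and homeomorphisms may be taken to be piecewise linear.

\section{Upper bounds for connected graphs}\label{sec:connected}

We start by recovering the $O(n^2)$ bound for any number of drawings of a connected graph. Neither of the two lemmas in this section assumes connectivity, and we use both again later.

\subsection{From drawings to networks}\label{sec:networks}

A \emph{region} is a sphere from which $b\ge1$ open disks with disjoint closures, its \emph{holes}, have been removed. Finitely many points of its boundary are designated as \emph{ports}. A \emph{network} in a region $S$ is a finite graph embedded in $S$, with all degrees in $\{1,2,3\}$, that meets $\partial S$ only at vertices of degree~1 lying on ports. A \emph{host} for a family of networks is a graph $U$ embedded in $S$, meeting $\partial S$ only at vertices lying on ports, with the following property: for each network $F$ in the family, some homeomorphism of $S$ that fixes $\partial S$ pointwise maps $F$, as a point set, onto a subgraph of $U$. The \emph{size} of a host is its total number of vertices and edges.

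Let $(G_i)$ be a finite or infinite family of isomorphic drawings of $\G$. We add to $\G$ a triangle, the \emph{frame}, and draw it around each $G_i$. This adds three vertices and one component. We then refine each $G_i$ to a drawing $H_i$ in three steps.
\begin{enumerate}
\item In each corner of a bounded face, draw three segments of length $\varepsilon$ that divide the angle into four equal parts. At an isolated vertex, draw three such segments at angles of $2\pi/3$. Call these segments \emph{spokes}.
\item Along each boundary component of each bounded face, join the tips of consecutive spokes. For small $\varepsilon$ this lines the boundary with triangles and strictly convex quadrilaterals. Triangulate the rest of the face using diagonals between tips.
\item Replace each tip by the polygon whose vertices lie on its incident edges at a distance $\delta$ from it, where $\delta>0$ is sufficiently small.
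\end{enumerate}
Every bounded face of $H_i$ is a convex polygon, and every new vertex has degree~3. If a face $f$ of $G_i$ contains $m_f$ spokes, then by Euler's formula it contains $O(m_f)$ edges of $H_i$. The number $m_f$ does not depend on $i$, and $\sum_f m_f=O(n)$.

Take a thin neighbourhood of $G_i$ that meets $H_i$ only in $G_i$ and in an initial stub of each spoke. The drawings are isomorphic and their spokes are arranged in the same way. We can therefore identify all the $G_i$, together with these neighbourhoods and stubs, by orientation-preserving homeomorphisms of the plane. What remains of a bounded face $f$ outside the interior of the neighbourhood is a region $S_f$. It has at most $r+1$ holes, counting the outside, and the ends of the stubs form its $m_f$ ports. The part of $H_i$ in $S_f$ is a network $F_{f,i}$ that has $O(m_f)$ edges and uses every port.

We need Floater's form of Tutte's theorem \cite{floater,tutte}. Suppose that the boundary cycle of a triangulated disk has no chord, and is mapped homeomorphically, with straight edges, onto the boundary of a convex polygon. Angles of $\pi$ are allowed. Then placing each interior vertex at the average of its neighbours gives a planar drawing of the disk that fills the polygon.

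\begin{lemma}\label{lem:host}
Suppose that, for each bounded face $f$, the family $(F_{f,i})_i$ has a host of size $N_f$. Then the drawings $G_i$ have a compatible triangulation of size $O(n+\sum_f N_f)$.
\end{lemma}

\begin{proof}
Form the union of $\G$, the stubs and the hosts, and make it simple by subdividing edges outside $\G$ if necessary. Add edges to obtain a triangulation $\T'$ whose outer face is the frame. Subdivide every edge of $\T'$ that is not in $\G$ once. Finally, put a vertex in each bounded face and join it to all vertices of that face. The result is a triangulation $\T\supseteq\G$ of the stated size.

Fix $i$. The homeomorphisms provided by the hosts fix the boundaries of the regions, so they combine into a homeomorphism of the plane. It maps $H_i$ onto a subgraph $H_i'$ of $\T$ that is a union of edges of $\T'$. Since the new vertices of $H_i$ have degree~3, they go to vertices, and $H_i'$ is a subdivision of $H_i$.

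The subgraph $H_i'$ is induced. Indeed, an edge of $\T$ outside $\G$ is either incident to a face vertex, which is not in $H_i'$, or is half of an edge of $\T'$, whose midpoint is in $H_i'$ only if both halves are.

Draw $H_i'$ on top of $H_i$, spacing the subdivision vertices along the edges. Each bounded face of $H_i'$ is now a convex polygon, and the part of $\T$ in it is a triangulated disk whose boundary has no chord. Floater's theorem completes the drawing to a drawing $T_i\supseteq G_i$ of $\T$. All the $T_i$ have the same oriented faces and the same outer face, so they are isomorphic.
\end{proof}

\subsection{A host for all networks in a disk}

Let $D$ be a disk with at most $m$ ports. Represent it as the square $[0,M+1]^2$, with its ports at $(1,0),(2,0),\ldots$, where $M$ is a large constant multiple of $m$. Let $U_D$ be the grid graph on $\{1,\ldots,M\}^2$, together with an edge from each port to the grid point above it.

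We route networks through $U_D$ using visibility representations \cite{rosenstiehl-tarjan,tamassia-tollis}. Every 2-connected plane graph can be represented, preserving its embedding and outer face, so that its vertices are disjoint horizontal bars and its edges are vertical segments that meet only the bars of their ends. Any prescribed vertex of the outer face can be made the lowest bar. After a perturbation, we may assume that the bars occupy distinct consecutive integer rows and the edges occupy distinct consecutive integer columns.

\begin{lemma}\label{lem:disk}
The graph $U_D$ has size $O(m^2)$ and is a host for all networks in $D$ with at most $m$ edges.
\end{lemma}

\begin{proof}
Let $F$ be a nonempty network of this kind, and let it use the ports in columns $s_1<\cdots<s_p$. Collapse $\partial D$ to a vertex $s$, subdivide every edge twice, and add edges to get a triangulation of the sphere with $O(m)$ vertices. Choose as outer face a face at $s$ that lies between the last used port and the first. (If $p=0$, any face at $s$ will do.) Take a visibility representation in which $s$ is lowest.

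Delete the added edges, and trim each bar other than that of $s$ to the span of its remaining edges. At most three edges meet the bar, in distinct columns, so the bar and its edges form a subdivided star with the correct rotation. The edges of $F$ at $s$ stand on the lowest bar in columns $t_1<\cdots<t_p$, in the order of their ports.

Translate the picture so that all its columns exceed $m$ and its lowest bar is in row $m+1$, and delete that bar. For each $a\in\{1,\ldots,p\}$, add a path that goes from $(s_a,0)$ up to row $m+1-a$, right to column $t_a$, and up to row $m+1$. These paths are disjoint, and we obtain a subgraph $F'$ of $U_D$.

The networks $F$ and $F'$ use the same ports. When $\partial D$ is collapsed they become equivalent embeddings in the oriented sphere, with the edges at each port corresponding. Removing a small disk around $s$ therefore gives an orientation-preserving homeomorphism of $D$ that takes $F$ to $F'$ and fixes the used ports. It can be adjusted near $\partial D$, between these ports, to fix all of $\partial D$.
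\end{proof}

If $\G$ is connected, every region $S_f$ is a disk, except for the annulus next to the frame. Cut this annulus open along an arc between its two boundary circles that crosses each edge of $F_{f,i}$ at most once. Up to homeomorphisms fixing the boundary, this is the same arc for all $i$, and its crossings can be put at $O(n)$ fixed points. Lemmas~\ref{lem:host} and~\ref{lem:disk} then give a universal triangulation of size $O(n^2)$. The next section carries out such a cutting argument in detail for any number of holes.

\section{The general problem}\label{sec:general}

Let $S$ be a region with $b\ge2$ holes, and let hole $j$ have $m_j\ge1$ ports. Let $F_1,\ldots,F_k$ be networks in $S$, each of which has at most $m$ edges and uses every port. We cut $S$ into disks and apply Lemma~\ref{lem:disk} to each. The price of a disk is the square of the number of crossings on its boundary, so the cuts have to be short in all $k$ networks at once.

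\subsection{Preliminaries}

Our construction is for $k\ge3$. The case $k=2$, and one step of the lower bound, use the following theorem.

\begin{theorem}[Matou\v{s}ek, Sedgwick, Tancer and Wagner \cite{mstw}]\label{thm:untangle}
Let $\mathcal A$ and $\mathcal B$ be two families of simple arcs in a sphere with holes. Suppose that each arc meets the boundary exactly at its endpoints, and that the arcs within each family are disjoint. Then there is a homeomorphism $\psi$, fixing the boundary pointwise, such that $\mathcal A$ and $\psi(\mathcal B)$ cross $O(|\mathcal A|\,|\mathcal B|)$ times. The constant does not depend on the number of holes.
\end{theorem}

\begin{lemma}\label{lem:two}
If $k=2$, then the networks have a host of size $O(m^2)$.
\end{lemma}

\begin{proof}
Perturb $F_2$ so that no interior vertex of either network lies on the other. Remove a small open disk around every interior vertex, and apply Theorem~\ref{thm:untangle} to the two families of edges. Extend $\psi$ by the identity over the small disks. Then $F_1\cup\psi(F_2)$, with a vertex at each crossing, is a host.
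\end{proof}

\subsection{Lining up the holes}

On the boundary of each hole $j$, fix a point $z_j$ that is not a port. Consider one network $F_i$. Call two components of $S\setminus F_i$ adjacent if they share an edge of $F_i$. Drawing a spanning tree of this connected graph, and adding a branch to each $z_j$, gives a tree in $S$ that meets $\partial S$ exactly in the leaves $z_1,\ldots,z_b$ and crosses each edge of $F_i$ at most once. A tour around this tree gives a simple arc $\Gamma$ that crosses $F_i$ at most $2m$ times and touches each hole $j$ at $z_j$. All the holes lie on the same side of $\Gamma$.

\begin{lemma}\label{lem:row}
After an orientation-preserving homeomorphism of the sphere $\R^2\cup\{\infty\}$, the following holds for some $L\le4m$ and $R=[0,L+1]\times[0,b+1]$. The holes are axis-parallel rectangles in the interior of $R$ with disjoint $x$-ranges, and $z_j$ is on the bottom side of hole $j$. The set $F_i\cap R$ consists of one vertical segment at each of $x=1,\ldots,L$. Each segment runs from the top side of $R$ either to the bottom side of $R$ or to a port on the top side of a hole.
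\end{lemma}

\begin{proof}
A thin regular neighbourhood of the union of $\Gamma$ and the closed holes is a disk. The network meets it in one transversal arc for each crossing with $\Gamma$, and one stub for each port. There are at most $2m$ of each. The stubs leave the disk on the side of $\Gamma$ that contains the holes. Those of one hole are consecutive, and the holes and transversal arcs appear along this side in their order along $\Gamma$. Straightening $\Gamma$, with the holes above it, gives the stated picture.
\end{proof}

We call this picture \emph{layout $i$}. The ports of a hole appear in the same left-to-right order in all layouts, because this order is determined by $z_j$ and the orientation. The four corners of hole $j$ lie in the port-free arc containing $z_j$, so we may assume that they are the same four points of $\partial S$ in all layouts. Since the holes have disjoint $x$-ranges, each can be slid up or down independently while the segments stay vertical. (Similar freedom is used for drawings with prescribed vertex locations \cite{pach-wenger}.)

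Let $x_{ij}$ be the average $x$-coordinate of the ports of hole $j$ in layout $i$, and let
\[
  x_j=(x_{1j},\ldots,x_{kj})\in[0,5m)^k .
\]
The ports of a hole occupy consecutive integers, so
\begin{equation}\label{eq:apart}
  |x_{ij}-x_{ij'}|\ge (m_j+m_{j'})/2\qquad\text{for all $i$ and all $j\ne j'$.}
\end{equation}

\subsection{Nested boxes}\label{sec:boxes}

A \emph{cluster tree} is a rooted tree whose leaves are the holes and whose internal nodes have two children each. For an internal node $v$, let $X_v=\{x_j: j\text{ is a leaf below }v\}$ and
\[
  w_v=2\diam X_v ,
\]
where the diameter is measured in the $\ell_\infty$ norm. This is a positive integer, it is at most $10m$, and it does not decrease towards the root. Fix a cluster tree and renumber the holes in the order of its leaves. The leaves below a node $v$ then span an interval $J(v)\subseteq[1,b]$.

Let $I_i(v)$ be the smallest interval containing the $x$-coordinates, in layout $i$, of all ports of the holes below $v$. Suppose that $v$ is internal, and that $j$ and $j'$ are its leftmost and rightmost holes in this layout. By \eqref{eq:apart}, the number of integers in $I_i(v)$ is
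\begin{equation}\label{eq:width}
  x_{ij'}-x_{ij}+(m_j+m_{j'})/2\le 2(x_{ij'}-x_{ij})\le w_v .
\end{equation}

Choose numbers $\eta_v\in(0,1/2)$ that increase strictly towards the root. The \emph{box} $B_i(v)$ is the rectangle $I_i(v)\times J(v)$, enlarged by $\eta_v$ on every side. Slide and resize hole $j$ so that its closure is $B_i(j)$. The box of a child lies in the interior of the box of its parent, and sibling boxes have disjoint $y$-ranges.

For every node other than the root, draw a horizontal \emph{connector} from the lower left corner of its box to the left side of its parent's box. Let $K_i$ be the connected plane graph formed by all box boundaries and connectors. The $y$-coordinates in this construction do not depend on $i$, so $K_1,\ldots,K_k$ are copies of the same plane graph $K$. The faces of $K$ are the holes, the outer face, and one face $D_v$ for each internal node $v$. The face $D_v$ lies between the box of $v$ and the boxes of its children, and it becomes a closed disk when the two sides of each connector are regarded as distinct.

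\begin{lemma}\label{lem:boxes}
For any cluster tree, the networks $F_1,\ldots,F_k$ have a host of size $O(m^2+\sum_v w_v^2)$, where the sum is over the internal nodes. Moreover, the family of all networks in $S$ that have at most $m$ edges and use every port has a host of size $O(m^2b)$.
\end{lemma}

\begin{proof}
The network $F_i$ misses the vertical edges of $K_i$ and the bottom sides of the holes, and it meets the top side of each hole in its ports. The remaining edges of $K_i$ are, for each internal node $v$, the top and bottom sides of $B_i(v)$ and the connectors of its two children. By \eqref{eq:width}, the network crosses each of these four edges at most $w_v$ times. Mark $w_v$ points, called \emph{slots}, in the interior of each of the four corresponding edges of $K$.

Regard $K$ as drawn in $S$, using layout~1. For each $i$, map $K_i$ to $K$ edge by edge, so that the crossings with $F_i$ go to slots and the map is the identity on $\partial S$. This is an isomorphism of connected plane graphs, so it extends over the faces to a homeomorphism of $S$. We may therefore assume that every $F_i$ meets $K$ only at slots and ports.

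View $D_v$ as a disk whose ports are the occurrences of slots and ports along its boundary. There are $O(w_v)$ of them, since $w_u\le w_v$ for an internal child $u$, and $m_j\le w_v$ for a leaf child $j$ by \eqref{eq:width}. In layout $i$, at most $w_v$ vertical segments enter $B_i(v)$, and each leaves at most three pieces in $D_v$. So $F_i$ restricts to a network with at most $3w_v$ edges in $D_v$. Likewise, the outer face is a disk on the sphere with $O(m)$ slots, and $F_i$ restricts to a network with $O(m)$ edges in it.

Put the graph of Lemma~\ref{lem:disk} in each of these disks. For each $i$, the homeomorphisms given by that lemma fix the boundaries of the disks, so they combine into a homeomorphism of $S$. The union of the inserted graphs is thus a host, and its size is $O(m^2+\sum_v w_v^2)$.

For the second statement, take any cluster tree and use $4m$ in place of every $w_v$. No layout has more than $4m$ vertical segments, so the same argument applies to all the networks at once. There are $b-1$ internal nodes.
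\end{proof}

\subsection{Compatible triangulations of planar graphs}

It remains to choose the cluster tree. By Lemma~\ref{lem:cluster} in Appendix~\ref{app:cluster}, for $k\ge3$ there is one with
\begin{equation}\label{eq:sum}
  \sum_v w_v^2=O(m^2b^{1-2/k}),
\end{equation}
where the constant does not depend on $k$.

\begin{theorem}\label{thm:upper}
Let $\G$ have $n$ vertices and $r$ components. Any $k\ge2$ isomorphic drawings of $\G$ have a compatible triangulation of size $O(n^2r^{1-2/k})$. Any drawing of $\G$ has a universal triangulation of size $O(n^2r)$.
\end{theorem}

\begin{proof}
Consider a region $S_f$ of Section~\ref{sec:networks}. It has at most $r+1$ holes, and its networks have $O(m_f)$ edges. They have a host of size $O(m_f^2r^{1-2/k})$: use Lemma~\ref{lem:disk} if $S_f$ is a disk, Lemma~\ref{lem:two} if $k=2$, and Lemma~\ref{lem:boxes} with \eqref{eq:sum} otherwise. Since $\sum_f m_f^2\le(\sum_f m_f)^2=O(n^2)$, Lemma~\ref{lem:host} gives the first statement.

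For the second, apply Lemma~\ref{lem:host} to the family of all drawings isomorphic to the given one. Lemma~\ref{lem:disk} and the second part of Lemma~\ref{lem:boxes} supply hosts of size $O(m_f^2r)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Throughout this section we may assume that $n$ exceeds a suitable absolute constant.

\subsection{Points in a corridor}

Let $2\le r\le n/2$ and $L=\lfloor(n-r-1)/2\rfloor=\Omega(n)$. Let $\zeta(x)$ be the distance from $x$ to the nearest even integer. The \emph{corridor} is the polygon
\[
  Z=\{(x,y): 0\le x\le L,\ \zeta(x)\le y\le\zeta(x)+1/4\}.
\]
A segment in $Z$ has $x$-extent less than~3. Otherwise it would pass over three consecutive integers, and its height at the middle one could not be the average of its heights at the other two.

The graph $\G$ consists of a cycle with $n-r+1$ vertices and isolated vertices $u_1,\ldots,u_{r-1}$. In every drawing the cycle is drawn in the same way, as the boundary of $Z$, with one side subdivided if parity requires it. Put $g=\lceil(r-1)^{1/k}\rceil\le2r^{1/k}$, $\rho=L/(8g)$ and $W=\{2\rho,4\rho,\ldots,2g\rho\}$. Choose distinct points
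\[
  x_1,\ldots,x_{r-1}\in W\times(L/2+W)^{k-1}.
\]
In the $\ell_\infty$ norm, these points are at least $2\rho$ apart, and at least $L/8\ge\rho$ away from the diagonal $\{(t,\ldots,t):t\in\R\}$. In $G_i$, place $u_1,\ldots,u_{r-1}$ at distinct interior points of $Z$, so that the $x$-coordinate of $u_j$ is the $i$th coordinate $x_{ij}$ of $x_j$. The drawings $G_1,\ldots,G_k$ are isomorphic.

\begin{lemma}\label{lem:corridor}
Every compatible triangulation $\T$ of $G_1,\ldots,G_k$ has size $\Omega(n^2r^{1-2/k})$.
\end{lemma}

\begin{proof}
Let $\T_0$ be the part of $\T$ on or inside the cycle, which is the same in all the drawings. For a vertex $v$ of $\T_0$, let $\Phi(v)\in\R^k$ list its $x$-coordinates in $T_1,\ldots,T_k$. Then $\Phi(u_j)=x_j$, the vertices of the cycle are mapped to the diagonal, and the ends of each edge of $\T_0$ are mapped to points less than~3 apart.

Fix $j$. For each integer $d\ge1$ with $3d+3\le\rho$, let
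\[
  \Lambda_d=\{v\in V(\T_0): 3d\le\|\Phi(v)-x_j\|_\infty<3d+3\}.
\]
Every path in $\T_0$ from $u_j$ to the boundary of $Z$ meets $\Lambda_d$. Hence $\Lambda_d$ separates $u_j$ from the outer triangle of $\T$. In a triangulation, a minimal set separating two vertices is the vertex set of a cycle with one of them on each side. So $\Lambda_d$ contains a cycle that encloses $u_j$, and this cycle lies in $\T_0$.

Take a vertex $v$ of this cycle and a coordinate $i$ with $|\Phi_i(v)-x_{ij}|\ge3d$. The cycle encloses $u_j$ in $T_i$, so it also has a vertex on the other side of the vertical line through $u_j$. Each of its edges has $x$-extent less than~3, and therefore $|\Lambda_d|\ge d$.

Summing over $d$, and counting $u_j$ itself, we find $\Omega(\rho^2)$ vertices $v$ with $\|\Phi(v)-x_j\|_\infty<\rho$. These sets are disjoint for different $j$, so the size of $\T$ is $\Omega(r\rho^2)=\Omega(n^2r^{1-2/k})$.
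\end{proof}

\subsection{Points in convex position}

Let $\gamma$ be a simple closed curve through some labelled points, and let $M$ be a matching on some of them. We say that $M$ has \emph{cost at most $c$} if its edges can be drawn as pairwise disjoint simple arcs that meet $\gamma$ in at most $c|M|$ points in total, counting their endpoints. This depends only on the cyclic order of the matched points along $\gamma$. For a point set in convex position, we use the order along the convex hull.

Pach \etal\ \cite{pss} bound the size of a triangulation from below by a crossing number, which cannot exceed $O(n^2)$ for a graph with $O(n)$ edges. To get past this limit, the next lemma bounds the crossings of a matching by $O(\sqrt{nN})$, where $N$ is the size of the triangulation.

\begin{lemma}\label{lem:matching}
Suppose that $k$ labelled sets of $n$ points, each in strictly convex position, have a compatible triangulation of size $N$. Then there is a matching $M$ on the labels, with at least $n/18$ edges, that has cost $O(\sqrt{N/n})$ in each of the $k$ sets.
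\end{lemma}

\begin{proof}
Let $\mathcal D$ be the graph whose nodes are the bounded triangles of the triangulation, two being adjacent if they share an edge. It is connected, has maximum degree at most~3, and has fewer than $2N$ nodes. Assign to each label a bounded triangle incident to it. No triangle is assigned more than three times, so we can keep at least $n/3$ labels with distinct triangles. Call these triangles \emph{seeds}.

In each drawing $T_i$, mark a point inside each seed, very close to the vertex with the corresponding label. We can do this so that the marks are in convex position, in the original cyclic order, and the boundary $\gamma_i$ of their convex hull avoids the vertices of $T_i$. Then $\gamma_i$ crosses each edge at most twice and does not meet the outer triangle.

\emph{Balls and cores.} Put $A=48N/n$ and $h=\lceil\sqrt A\,\rceil$. Choose a ball of $\mathcal D$ around each seed so that the balls are disjoint, each has at most $A$ nodes, and no radius can be increased subject to these two conditions. Increasing a radius by one multiplies the size of a ball by at most~4. So a ball that is not adjacent to any other ball has more than $A/4$ nodes, and there are fewer than $8N/A=n/6$ such balls. At least $n/6$ balls are therefore adjacent to another ball.

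If a ball has radius less than $h$, let its \emph{core} be its seed. Otherwise one of its $h$ outermost distance layers has at most $A/h\le h$ nodes, and we let the core be the smaller ball that ends with this layer. In both cases the radii of the ball and its core differ by at most $h$, and at most $3h$ edges of $\mathcal D$ leave the core.

\emph{The matching.} A graph without isolated vertices has a spanning forest of stars, each with at least two vertices. Apply this to the adjacency graph of the non-isolated balls. For each star, join breadth-first trees of its balls, rooted at the seeds, by one edge of $\mathcal D$ for each edge of the star. This gives a tree in $\mathcal D$, and the trees of different stars are disjoint.

Any even set of nodes in a tree can be paired up by edge-disjoint paths: take a pairing of minimum total length. In each of our trees, pair up all the seeds, or all but one, in this way. A star with $s\ge2$ balls gives $\lfloor s/2\rfloor\ge s/3$ pairs, so we obtain a matching $M$ with $|M|\ge n/18$. Each path visits at most three balls. Within a ball it follows the breadth-first tree, so it has at most one subpath in the core and at most $2h$ nodes outside the core.

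\emph{The cost.} Fix $i$. Draw the paths as arcs between the marks in $T_i$. The paths are edge-disjoint, so a triangle is used by two of them only when one passes through it and the other ends at its mark. The arcs can thus be drawn disjointly, avoiding all marks except their own ends, and using one generic straight segment in each triangle outside the cores. Such a segment crosses $\gamma_i$ at most twice. This accounts for $O(h|M|)$ crossings outside the cores.

For a core $Q$, take the union of its triangles and remove small open neighbourhoods of their vertices and of the mark. What remains is a sphere with holes. The curve $\gamma_i$ meets it in at most $3h+1$ disjoint arcs. The matching meets it in $d_Q$ disjoint arcs, say, where $\sum_Q d_Q\le3|M|$. By Theorem~\ref{thm:untangle}, we can redraw these $d_Q$ arcs, keeping their endpoints and keeping them disjoint, so that they cross $\gamma_i$ only $O(hd_Q)$ times. Near its mark, an arc can be taken to meet $\gamma_i$ only at the mark. Treating every core in this way gives $O(h|M|)$ intersections in all.
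\end{proof}

Next we count the matchings of low cost. A bound of the form $c^{O(q)}$ would not give the right exponent of $n$ in the end; we need the exponent of $c$ to be exactly $q$. We use a consequence of the planar separator theorem \cite{lipton-tarjan}: if a planar graph has $\nu$ vertices with nonnegative weights summing to~1, and $0<\epsilon\le1$, then some set of $O(\sqrt{\nu/\epsilon})$ vertices can be removed to leave components of weight at most $\epsilon$.

\begin{lemma}\label{lem:count}
There is a constant $C$ such that, for all $c>0$ and $q\ge1$, at most $(Cc)^q$ perfect matchings of $2q$ points on a circle have cost at most $c$.
\end{lemma}

\begin{proof}
No matching has cost less than~2, so we may assume that $c\ge2$, and also that $q\ge2$. Call the $2q$ points \emph{terminals}. Fix a drawing of a matching $M$ that meets the circle in at most $cq$ points, and call these points \emph{nodes}. They cut the arcs into non-crossing chords inside and outside the circle. Regard the circle as a polygon on the nodes, and add chords to triangulate both its inside and its outside. We obtain a planar graph $\Gamma$ on the nodes, in which the edges of $M$ are vertex-disjoint paths.

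Give each terminal weight $1/(2q)$. For each $j\ge0$ there is a set $S_j$ of nodes such that
\[
  |S_j|=O(q2^{-j})
\]
and every component of $\Gamma-S_j$ has at most $c4^j$ terminals. We take $S_j=\emptyset$ when $c4^j\ge2q$. Let $\Pi_j$ be the partition of the terminals outside $S_j$ according to these components.

We claim that $\Pi_j$ is determined by three pieces of data:
\begin{enumerate}
\item the positions of the nodes of $S_j$ on the circle, relative to the terminals;
\item which of the gaps between consecutive nodes of $S_j$ contain a node;
\item the inside chords and the outside chords that have both ends in $S_j$.
\end{enumerate}
The chords in item~3 cut the inside and the outside into subpolygons. Within one subpolygon, every diagonal has an end outside $S_j$. Passing from triangle to adjacent triangle then shows that all its nodes outside $S_j$ are in one component of $\Gamma-S_j$. Conversely, every edge of $\Gamma-S_j$ lies in a subpolygon. So the components are obtained by repeatedly merging nonempty gaps that border a common subpolygon. This proves the claim.

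Suppose that $|S_j|\le s$. Item~1 is a multiset of at most $s$ positions out of $4q$, namely the terminals and the intervals between them, so it has at most $\binom{4q+s}{s}$ values. Items~2 and~3 have $2^{O(s)}$ values, because an $s$-gon has $2^{O(s)}$ sets of non-crossing chords. With $s=O(q2^{-j})$, the number of possibilities for $\Pi_j$ is $2^{O(q(j+1)2^{-j})}$. The entire sequence $(\Pi_j)_{j\ge0}$ therefore has only $2^{O(q)}$ possibilities.

For $e\in M$, let $j(e)$ be the least $j$ for which the path of $e$ avoids $S_j$. The ends of $e$ are in the same class of $\Pi_{j(e)}$. Since the paths are disjoint,
\[
  \sum_{e\in M}j(e)\le\sum_{j\ge0}|S_j|=O(q).
\]
To specify $M$, we give the sequence $(\Pi_j)$, a set containing one end of each edge, and the numbers $j(e)$. There are $2^{O(q)}$ ways to do so. The other end of $e$ is then one of at most $c4^{j(e)}$ terminals, which leaves $\prod_e c4^{j(e)}=2^{O(q)}c^q$ choices.
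\end{proof}

\begin{theorem}\label{thm:points}
For all $n$ and all $k\ge2$, there are $k$ labelled sets of $n$ points in convex position for which every compatible triangulation has size $\Omega(n^{3-2/k})$.
\end{theorem}

\begin{proof}
Label the vertices of a regular $n$-gon in $k$ independent, uniformly random ways, and put
\[
  c=\frac{n^{1-1/k}}{2^{10}\cdot18\,\mathrm e\,C},
\]
where $C$ is the constant of Lemma~\ref{lem:count}. Fix a matching on the labels with $q\ge n/18$ edges. In each labelling it forms a uniformly random perfect matching on the $2q$ positions that it occupies. There are $(2q-1)!!\ge(q/\mathrm e)^q$ such perfect matchings. So the probability that it has cost at most $c$ in all $k$ labellings is at most
\[
  \left(\frac{\mathrm eCc}{q}\right)^{kq}\le\left(\frac{18\,\mathrm eCc}{n}\right)^{kq}
  =\left(\frac{2^{-10k}}{n}\right)^{q}\le\left(\frac{2^{-20}}{n}\right)^{q}.
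\]
The number of matchings on the labels with $q$ edges is at most $2^n(2q)^q\le(2^{18}n)^q$. Since $\sum_{q\ge1}4^{-q}<1$, there are labellings for which no matching with at least $n/18$ edges has cost at most $c$ in all $k$ of them.

If these labelled sets have a compatible triangulation of size $N$, then Lemma~\ref{lem:matching} gives $\sqrt{N/n}=\Omega(c)$. Hence $N=\Omega(n^{3-2/k})$.
\end{proof}

Together with the classical bound for polygons, the two constructions cover every number of components.

\begin{theorem}\label{thm:lower}
For all $1\le r\le n$ and $k\ge2$, some graph with $n$ vertices and $r$ components has $k$ isomorphic drawings for which every compatible triangulation has size $\Omega(n^2r^{1-2/k})$. Some such graph has a drawing for which every universal triangulation has size $\Omega(n^2r)$.
\end{theorem}

\begin{proof}
For $r=1$, use the two simple $n$-gons of Aronov \etal\ \cite{aronov}, whose interiors need $\Omega(n^2)$ Steiner points, and repeat one of them to get $k$ drawings. For $2\le r\le n/2$, use Lemma~\ref{lem:corridor}. For $r>n/2$, take the point sets of Theorem~\ref{thm:points} with $r-1=\Omega(n)$ points, and add a path on the other $n-r+1$ vertices far away from them. A compatible triangulation of these drawings is also one of the point sets.

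The second statement follows from the first with $k=\lceil\log_2r\rceil+2$, for which $r^{2/k}\le4$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} prove the Main Result.

\begin{thebibliography}{99}

\bibitem{afshani}
P.~Afshani, B.~Aronov, K.~Buchin, M.~Buchin, O.~Cheong, K.~Klost, C.~Rehs, and G.~Rote.
Compatible triangulations of simple polygons. arXiv:2603.01282, 2026.

\bibitem{aichholzer}
O.~Aichholzer, F.~Aurenhammer, F.~Hurtado, and H.~Krasser.
Towards compatible triangulations. \emph{Theoret. Comput. Sci.}, 296:3--13, 2003.

\bibitem{aloupis}
G.~Aloupis, L.~Barba, P.~Carmi, V.~Dujmovi\'c, F.~Frati, and P.~Morin.
Compatible connectivity-augmentation of planar disconnected graphs. arXiv:1408.2436, 2014.

\bibitem{aronov}
B.~Aronov, R.~Seidel, and D.~L. Souvaine.
On compatible triangulations of simple polygons. \emph{Comput. Geom.}, 3:27--35, 1993.

\bibitem{babikov}
M.~Babikov, D.~L. Souvaine, and R.~Wenger.
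Constructing piecewise linear homeomorphisms of polygons with holes.
In \emph{Proc. 9th Canadian Conference on Computational Geometry}, 1997.

\bibitem{danciger}
J.~Danciger, S.~L. Devadoss, and D.~Sheehy.
Compatible triangulations and point partitions by series-triangular graphs. arXiv:cs/0502043, 2005.

\bibitem{floater}
M.~S. Floater.
One-to-one piecewise linear mappings over triangulations. \emph{Math. Comp.}, 72:685--696, 2003.

\bibitem{floater-gotsman}
M.~S. Floater and C.~Gotsman.
How to morph tilings injectively. \emph{J. Comput. Appl. Math.}, 101:117--129, 1999.

\bibitem{lipton-tarjan}
R.~J. Lipton and R.~E. Tarjan.
Applications of a planar separator theorem. \emph{SIAM J. Comput.}, 9:615--627, 1980.

\bibitem{lubiw-mondal}
A.~Lubiw and D.~Mondal.
On compatible triangulations with a minimum number of Steiner points. arXiv:1706.09086, 2017.

\bibitem{mstw}
J.~Matou\v{s}ek, E.~Sedgwick, M.~Tancer, and U.~Wagner.
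Untangling two systems of noncrossing curves. \emph{Israel J. Math.}, 212:37--79, 2016. arXiv:1302.6475.

\bibitem{pss}
J.~Pach, F.~Shahrokhi, and M.~Szegedy.
Applications of the crossing number. \emph{Algorithmica}, 16:111--117, 1996.

\bibitem{pach-wenger}
J.~Pach and R.~Wenger.
Embedding planar graphs at fixed vertex locations. \emph{Graphs Combin.}, 17:717--728, 2001.

\bibitem{rosenstiehl-tarjan}
P.~Rosenstiehl and R.~E. Tarjan.
Rectilinear planar layouts and bipolar orientations of planar graphs.
\emph{Discrete Comput. Geom.}, 1:343--353, 1986.

\bibitem{saalfeld}
A.~Saalfeld.
Joint triangulations and triangulation maps.
In \emph{Proc. 3rd Symposium on Computational Geometry}, pages 195--204, 1987.

\bibitem{souvaine-wenger}
D.~L. Souvaine and R.~Wenger.
Constructing piecewise linear homeomorphisms. DIMACS technical report, 1994.

\bibitem{tamassia-tollis}
R.~Tamassia and I.~G. Tollis.
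A unified approach to visibility representations of planar graphs.
\emph{Discrete Comput. Geom.}, 1:321--341, 1986.

\bibitem{tutte}
W.~T. Tutte.
How to draw a graph. \emph{Proc. London Math. Soc.}, 13:743--767, 1963.

\end{thebibliography}

\appendix
\section{Cluster Trees in the Uniform Norm}\label{app:cluster}

The cluster tree needed for \eqref{eq:sum} comes from the usual dyadic subdivision of a cube. We give the calculation to show that its constant is independent of the dimension.

\begin{lemma}\label{lem:cluster}
Let $X$ be a set of $b\ge2$ points in $[0,L)^k$, where $k\ge3$. There is a rooted binary tree with leaf set $X$ such that
\[
  \sum_v(\diam X_v)^2\le14L^2b^{1-2/k}.
\]
Here $v$ ranges over the internal nodes, $X_v$ is the set of leaves below $v$, and diameters are measured in the $\ell_\infty$ norm.
\end{lemma}

\begin{proof}
For $j\ge0$, divide $[0,L)^k$ into $2^{jk}$ half-open cubes of side $L2^{-j}$, the cubes of \emph{level} $j$. Any two of the nonempty sets cut out of $X$ by these cubes are nested or disjoint. So there is a binary tree with leaf set $X$ in which each of these sets is the leaf set of a node.

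Let $N_j\le\min\{b,2^{jk}\}$ be the number of cubes of level $j$ that meet $X$. A node whose leaves are not all in one cube of level $j$ is a proper ancestor of one of the $N_j$ corresponding nodes, and there are $N_j-1$ such ancestors. Charge each internal node $v$ to the least $j\ge1$ for which $X_v$ is not in one cube of level $j$. Then $\diam X_v\le L2^{1-j}$, so
\[
  \sum_v(\diam X_v)^2\le4L^2\sum_{j\ge1}\min\{b,2^{jk}\}\,4^{-j}.
\]
The terms with $2^j\le b^{1/k}$ equal $2^{j(k-2)}$. They are at most $b^{1-2/k}$ and at least double at each step, so they sum to at most $2b^{1-2/k}$. The remaining terms equal $b4^{-j}$ and sum to at most $\frac43b^{1-2/k}$. The total is at most $\frac{40}{3}L^2b^{1-2/k}$.
\end{proof}

\end{document}
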